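# Floquet Quantum Criticality beyond All Orders in the Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the interacting, periodically driven random Ising chain at the transitions between its Floquet phases. Renormalization group arguments assign these transitions to infinite-randomness fixed points, while later work indicates that interactions eventually destroy them. We prove that the fixed points control the dynamics for longer than any power of the inverse interaction strength $1/|U|$. For any couplings with bounded densities, time averages of local Majorana operators at quasienergies $0$ and $\pi$ agree with those of the free chain, up to $|U|^{1-o(1)}$ in operator norm, until times $\exp[\ln^{1+a}(1/|U|)]$ with $a>0$. This holds with probability tending to one, uniformly in system size, on all critical lines and at the multicritical point. In particular, the critical edge spin relaxes as $1/\ln t$ throughout this period.

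---

Disorder lets a driven chain avoid heating and support phases with no static analog, such as the time crystal [1]. The simplest example is the driven Ising chain. Its four phases are the paramagnet, the spin glass, the time-crystalline $\pi$ spin glass and the $0\pi$ paramagnet. Berdanier, Kolodrubetz, Parameswaran and Vasseur [2] proposed that the transitions between them are infinite-randomness fixed points [3] of two emergent Majorana chains, at quasienergies $0$ and $\pi$. They supported this with free-fermion numerics and with a perturbative renormalization group (RG) in which weak interactions are irrelevant [2,4].

The interacting claim has remained unsettled. Numerics and resonance counting suggest that a thermal phase intervenes between localized phases at any interaction strength [5]. Reference [2] anticipated that the fixed point would still govern a long prethermal regime. The fate of critical zero modes under interactions was recently singled out as open even in the static chain [6].

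Existing theorems do not reach this regime. Prethermalization bounds require a fast drive or a commensurate unperturbed spectrum [7], and proofs of localization work at strong disorder, deep in a phase [8]. The closest result, by De Roeck, Huveneers and Prośniak [9], gives superpolynomial persistence of localization in an anharmonic chain. It rests on a bounded localization length and on frequencies bounded away from zero, and both properties fail at criticality. To our knowledge, only the elementary bound $t\ll1/|U|$ was available there.

Here we prove that the critical dynamics survives far longer. The main step is to show that the interaction felt by each slow mode is smaller than that mode's own frequency, even when this frequency lies below every power of $U$.

***Model.*** We take the open chain of $L$ spins studied in Ref. [2],

$$F_U=e^{-\frac i2\sum_j(J_j\sigma^z_j\sigma^z_{j+1}+U\sigma^z_j\sigma^z_{j+2})}\;e^{-\frac i2\sum_j(h_j\sigma^x_j+U\sigma^x_j\sigma^x_{j+1})}. \tag{1}$$

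All couplings are independent. The $h_j$ have one common bounded density on the circle, and the $J_j$ have another. The disorder need not be strong. Jordan–Wigner Majoranas satisfy $\sigma^z_1=\gamma_1$, $\sigma^x_j=i\gamma_{2j-1}\gamma_{2j}$ and $\sigma^z_j\sigma^z_{j+1}=i\gamma_{2j}\gamma_{2j+1}$, so $U$ multiplies quartic terms.

***Phases and duality.*** The free chain has modes with quasienergies $E_k\in(0,\pi)$ and occupations $n_k$. A mode has *species* $0$ or $\pi$ according to which is nearer to $E_k$, and *rate*

$$\lambda_k=\sin\big[\tfrac12\min(E_k,\pi-E_k)\big].$$

The two species are critical when the respective drifts vanish [10]:

$$\delta_{0}=\overline{\ln|\tan(J/2)|}-\overline{\ln|\tan(h/2)|},\qquad \delta_{\pi}=\overline{\ln|\tan(J/2)|}+\overline{\ln|\tan(h/2)|}.$$

For the box distributions of Ref. [2], these give the lines $n^J_\pi=n^h_\pi$ and $n^J_\pi+n^h_\pi=1$. The shift $h_j\to h_j+\pi$ exchanges the species, so each single-particle estimate need only be proved for species $0$.

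***Interacting (multi)criticality.*** The responses of an operator $A$ at quasienergies $0$ and $\pi$, resolved over a time $t$, are

$$\langle A\rangle^\pm_{t,U}=(1-r)\sum_{s\ge0}(\pm r)^s\,F_U^{-s}AF_U^{s},\qquad r=e^{-1/t}.$$

Set

$$\Gamma=\ln(1/|U|),\qquad p=\lfloor\Gamma^{1/110}\rfloor,\qquad t_*=e^{p\Gamma/2}=|U|^{-p/2}.$$

Throughout, $C$ and $c$ denote positive constants that depend only on the two densities.

**Theorem.** *Let $|U|$ be sufficiently small, let $L\ge\Gamma^3$, and fix a Majorana site $x_0$. With probability at least $1-e^{-p/2}$, every product $A$ of at most $p$ Majoranas within distance $(\ln t_*)^2$ of $x_0$ obeys*

$$\big\|\langle A\rangle^\pm_{t,U}-\langle A\rangle^\pm_{t,0}\big\|\le|U|^{1-C/p}\qquad\text{for all }1\le t\le t_*. \tag{2}$$

The drifts may vanish or not, so the theorem covers the phases, the critical lines and the multicritical point. It applies to every local Ising-even observable, to the edge spin, and to Majorana correlators out to the critical length $\ln^2t$. Being a norm bound, it holds in every initial state.

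***RG treatment.*** The proof is an RG with error bounds. We restrict (1) to a window of about $p^7\Gamma^2$ Majoranas around $x_0$ and eliminate modes in order of decreasing rate. For the window's Floquet operator $F^{\rm win}_U$, this yields a unitary $W$ with

$$W^\dagger F^{\rm win}_UW=F^{\rm win}_0e^{P}+O(|U|^{p-C}),\qquad P=\sum_\omega Z_\omega+P_*, \tag{3}$$

$$\|W-1\|\le|U|^{1-C/p},\qquad\|Z_\omega\|\le|U|^{1-C/p}\,\omega,\qquad\|P_*\|\le|U|^{1-C/p}/t_*. \tag{4}$$

The sum runs over at most $Cp^{32}$ scales $\omega$. Each $Z_\omega$ is a function of the $n_k$ with $\lambda_k\ge\omega$, and of the edge-mode occupation of any noncritical species.

The factor $\omega$ in (4) expresses the irrelevance of interactions. It also bounds the umklapp terms that couple the two critical chains. Its origin is Fermi statistics. A nonconstant even operator built from slow modes must contain two *distinct* slow Majoranas of the same species. It therefore pays for a tunneling amplitude between them, which is no larger than the next RG scale (Lemma 5).

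Two other ingredients are needed: a small-denominator bound that is relative to the rates involved (Lemma 1), and a logarithmic light cone (Lemma 2).

***Experimental consequences.*** Edge-spin autocorrelations have been measured in kicked Ising circuits [11]. At infinite temperature, define

$$\mathcal C^\pm_U(t)=2^{-L}\,\mathrm{Tr}\big[\sigma^z_1\langle\sigma^z_1\rangle^\pm_{t,U}\big].$$

The theorem gives $|\overline{\mathcal C^\pm_U}-\overline{\mathcal C^\pm_0}|\le3e^{-p/2}$. This is smaller than any power of $1/\ln t_*$, so interactions change no term in an expansion in $1/\ln t$. For $2\le t\le t_*$ we obtain

$$\frac c{\ln t}\le\overline{\mathcal C^+_U(t)}\le\frac C{\ln t}\quad(\delta_0=0),\qquad\qquad\frac c{\ln t}\le\overline{\mathcal C^-_U(t)}\le\frac C{\ln t}\quad(\delta_\pi=0). \tag{5}$$

Both laws hold at the multicritical point. The exponent is the known infinite-randomness surface exponent [12]. Since $\ln t_*/\Gamma\to\infty$, the signal falls by an unbounded factor after the perturbative time $1/|U|$, and it follows the free curve as it does so.

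***Discussion.*** We have established the prethermal criticality anticipated in Ref. [2], with an error bound valid sample by sample. The result is compatible with eventual thermalization [5]. It shows that any such instability leaves these responses unchanged in a typical region until after $t_*$.

The theorem is asymptotic in $U$, and the exponent $1/110$ is not optimized. It does not address eigenstate entanglement. Nor does it cover the bulk operator $\sigma^z_j$, whose Jordan–Wigner string contains too many Majoranas.

***Materials and methods.*** We use the scales

$$\Theta=p^3,\quad\theta=e^{-\Theta},\quad N\simeq p^7\Gamma^2,\quad g_1=\Gamma/p^{11},\quad g_2=\Gamma/p^3,\quad\Omega_i=e^{-g_i}.$$

The window consists of whole spins, with Majoranas relabeled $1,\dots,N$. It is placed so that $x_0$ is at least $N/3$ from each end that is not a physical end. Until Sec. V of the supplement, all operators refer to the window.

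Put $\phi_{2j-1}=h_j$ and $\phi_{2j}=J_j$. Sign changes of the $\gamma_x$ bring each $\phi_x$ into $(0,\pi)$ and alter only signs in the interaction. Define

$$v_x=(-1)^{x+1}\ln\tan(\phi_x/2),\qquad V_x=\sum_{y<x}v_y.$$

The $v_x$ have densities at most $C\,\mathrm{sech}\,v$, and $V$ has drift $-\delta_0$ per spin. We assume $\mathrm{sech}\,v_x\ge\theta$ for all $x$, which fails with probability at most $CN\theta$.

With $\gamma(f)=\sum_xf_x\gamma_x$, we have $F_0^\dagger\gamma(f)F_0=\gamma(Of)$, where $O=R_1R_2$ is a CMV matrix [13]. Here $R_1$ ($R_2$) is the direct sum over odd (even) bonds of the reflections

$$\begin{pmatrix}-\tanh v_x&\mathrm{sech}\,v_x\\ \mathrm{sech}\,v_x&\tanh v_x\end{pmatrix},$$

and $R_2$ equals $+1$ on site $1$ and $-1$ on site $N$. The matrix $H=(R_1-R_2)/2$ is tridiagonal, with hoppings $t_x=\pm\frac12\mathrm{sech}\,v_x$. It satisfies

$$H^2=\tfrac14(2-O-O^T),\qquad O-1=-2R_1H, \tag{6}$$

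and has simple eigenvalues $\pm\sin(E_k/2)$.

To solve $Hf=zf$, split $f$ on each bond into the $\pm1$ eigenvectors of that bond's reflection, with components $a$ and $(-1)^xb$. Crossing a bond multiplies $(a,b)$ by $D(v_x)=\mathrm{diag}(e^{v_x},e^{-v_x})$. For $z=\sin(E/2)$, crossing a site multiplies it by

$$\begin{pmatrix}1\pm z&-z\\z&1\mp z\end{pmatrix}=D(\pm\beta)\,\mathrm{Rot}(E/2)\,D(\pm\beta),\qquad e^{4\beta}=\frac{1+z}{1-z}.$$

The signs alternate, so adjacent factors $D(\pm\beta)$ cancel. Up to diagonal end factors, the transfer matrix is

$$\mathsf T=\cdots D(v_{x+1})\,\mathrm{Rot}(E/2)\,D(v_x)\,\mathrm{Rot}(E/2)\cdots.$$

A value $E$ is a quasienergy exactly when the solution starting on the $a$ axis ends on the $b$ axis.

Finally, let $G=(H-z)^{-1}$. For $x<y$, define the tunneling amplitude

$$\tau(x,y;z)=\big|t_x\cdots t_{y-1}/\det(H_{(x,y)}-z)\big|,$$

where $H_{(x,y)}$ is the restriction to the sites strictly between $x$ and $y$. Cramer's rule gives

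$$|G(x,y)|=\left|t_x\cdots t_{y-1}\frac{\det(H_{<x}\oplus H_{>y}-z)}{\det(H-z)}\right|=\tau(x,y)\,\big|\det G_{\{x,y\}}\big|, \tag{7}$$

where $G_{\{x,y\}}$ is the $2\times2$ submatrix. For $0<\mathrm{Im}\,z\le1$ and $x<x'<y$, it also gives

$$\tau(x,y)\le\frac1{\mathrm{Im}\,z},\qquad\tau(x,y)\le\frac{\tau(x,x')\,\tau(x',y)}{\mathrm{Im}\,z}. \tag{8}$$

The entries of the transfer matrix in the site basis are $1/\tau$ times a hopping. Hence for $|z|\le0.8$, the norm $\|\mathsf T\|$ over an interval equals the largest of four values of $1/\tau$, up to a factor $\theta^{\pm C}$.

---

# Supplementary material

## I. SMALL DENOMINATORS

Bounds on signed sums of eigenvalues are central to Ref. [9]. We need one that remains useful when all the modes involved are very slow.

**Lemma 1.** *With probability at least $1-e^{-3p/4}$, the following holds for all $\sigma_k\in\{0,\pm1\}$ with at most $4p$ nonzero entries. If $\lambda_{\max}=\max\{\lambda_k:\sigma_k\ne0\}\ge e^{-N}$, then*

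$$\mathrm{dist}\Big(\sum_k\sigma_kE_k,\ \pi\mathbb Z\Big)\ge\theta\lambda_{\max}.$$

### A. Level spacing

Let $(a_x,b_x)$ be an eigensolution just after the rotation on site $x$, normalized by $\sum_x(a_x^2+b_x^2)=1$. Put $\xi_x=a_xb_x$, so that $\xi_0=\xi_N=0$. Differentiating the final polar angle gives $\partial E/\partial v_x=4\xi_x$.

Each site advances the angle by $E/2$, so $|\xi_{x-1}|+|\xi_x|\ge\frac12(a_x^2+b_x^2)\sin E$. Therefore

$$\|\xi\|_\infty\ge\sin E/(4N). \tag{S1}$$

The same holds for any subchain with either axis imposed at each end. At fixed $E$, the boundary condition has the form $c_1e^{v_x}+c_2e^{-v_x}=0$, which has at most one isolated root. Change variables from $v_x$ to $E$ and sum over $x$. This shows that a subchain has an eigenvalue in an interval $I$ of length $\eta\sin E$ with probability at most $CN^2\eta$.

We next cut the chain into independent halves, as in Ref. [14]. Let $\mathcal L_x$ be the event that the subchain $[1,x]$, with the left boundary condition, ends on an axis for some $E\in I$. Define $\mathcal R_x$ likewise for $[x+1,N]$, starting from the right.

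If $I$ contains two quasienergies, the difference of the left and right polar angles grows by at least $\pi$ across $I$. Hence $\mathcal L_x$ or $\mathcal R_x$ occurs for every $x$. The single-site events $\mathcal L_1$ and $\mathcal R_{N-1}$ are impossible, so $\mathcal R_x\cap\mathcal L_{x+1}$ occurs for some $x$. These two events depend on disjoint couplings. The probability is thus at most $CN^5\eta^2$.

Take $\eta=e^{-p}$ and cover the relevant energies by $CN/\eta$ intervals. Except with probability $CN^6\eta$,

$$|E_k-E_l|\ge\eta\sin E_k\qquad\text{for all }l\ne k,\ \lambda_k\ge e^{-N}. \tag{S2}$$

### B. A gradient bound

Let $\Xi=\sum_k\sigma_k\xi^k$, involving $m$ modes. The argument uses squared eigenfunctions, in the manner familiar from the Toda lattice.

To a solution attach the triple $(\rho,\mu,\xi)=(a^2+b^2,\ a^2-b^2,\ ab)$. A bond preserves $\xi$ and acts on $(\rho,\mu)$ as a Lorentz boost. A site preserves $\rho$, and its values before and after (primed) satisfy

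$$\mu\sin E=2(\xi'-\xi\cos E),\qquad\mu'\sin E=2(\xi'\cos E-\xi).$$

Take two solutions at an imaginary energy $E'$, with $\zeta=\cos E'>1$. Let $(\tilde\rho,\tilde\mu,\tilde\xi)$ be the polarized, symmetric bilinear version of the triple. The pairing

$$B^k=\tfrac14\sin E_k\sin E'\,(\rho\tilde\rho-\mu\tilde\mu)+(\zeta\cos E_k-1)\,\xi\tilde\xi$$

is unchanged across bonds. Across site $x$, the relations above give

$$B^k_x-B^k_{x-1}=(\zeta-\cos E_k)\,(\xi^k_{x-1}\tilde\xi_x-\xi^k_x\tilde\xi_{x-1}).$$

The pairing vanishes at an end of the chain if either solution obeys the boundary condition there. Define $\mathcal B_x=\sum_k\sigma_kB_x^k/(\zeta-\cos E_k)$. Summing from such an end gives

$$|\mathcal B_x|\le2N\|\Xi\|_\infty\max_y|\tilde\xi_y|,$$

with $y$ ranging between that end and $x$.

At imaginary energy, the left and right solutions can be written $y^-=(a_-,ib_-)$ and $y^+=(a_+,-ib_+)$, with $a_\pm,b_\pm\ge0$. Normalize their Wronskian by $a_-b_++b_-a_+=1$. The product $a_-b_-$ increases with $x$ and $a_+b_+$ decreases. The mixed $|\tilde\xi|$ is at most $\frac12$, and $a_-b_-a_+b_+\le\frac14$.

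At site $x$, the basis vectors are $e_1=b_+y^-+b_-y^+$ and $ie_2=a_+y^--a_-y^+$. Bilinearity gives $|\mathcal B_x(e_1,e_2)|\le2N\|\Xi\|_\infty$. For this pair, $\tilde\rho=\tilde\mu=0$ and $\tilde\xi=\frac12$. Since

$$\frac{\zeta\cos E-1}{\zeta-\cos E}=\frac{\zeta^2-1}{\zeta-\cos E}-\zeta,$$

we obtain

$$\Big\|\sum_k\sigma_k\frac{\zeta^2-1}{\zeta-\cos E_k}\,\xi^k\Big\|_\infty\le(4N+\zeta)\,\|\Xi\|_\infty. \tag{S3}$$

Label the mode of largest rate $1$. By duality, assume $E_1\le\pi/2$. Put $s_k=1-\cos E_k$ and consider

$$\Psi(s)=\sum_k\frac{\sigma_k\xi^k_x}{s+s_k}\ \prod_l\frac{s+s_l}{s_1+s_l},$$

a polynomial of degree less than $m$. By (S3), $|\Psi|\le C2^mN\|\Xi\|_\infty/s_1$ on $[s_1,2s_1]$. Chebyshev's extrapolation bound extends this to $s=-s_1$ at a cost $10^m$. There, (S2) gives $|\Psi|\ge(c\eta)^m|\xi^1_x|/s_1$. Using (S1),

$$\|\Xi\|_\infty\ge(c\eta)^m\lambda_{\max}/N^2. \tag{S4}$$

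### C. Proof of Lemma 1

Let $\nu=\sum_k\sigma_kE_k$ and fix all couplings except $v_x$. The equation $\nu=s$ implies $\det(O^{\otimes m}-e^{is})=0$. This determinant is a trigonometric polynomial in $\phi_x$ of degree at most $mN^m$. It vanishes identically for only finitely many $e^{is}$.

Changing variables from $v_x$ to $\nu$ therefore gives

$$\Pr\big(|\nu-n\pi|\le\epsilon,\ |\partial\nu/\partial v_x|\ge\beta\big)\le CmN^m\epsilon/\beta.$$

Insert (S4), and sum over $x$, $n$, $\sigma$ and the dyadic values of $\lambda_{\max}$. For $m\le4p$, the total is at most $\theta(CN/\eta)^{Cp}\le e^{-p^3+Cp^2}$. ∎

## II. THE FREE LIGHT CONE

**Lemma 2.** *Outside a further event of probability $e^{-c\Theta}$, for $g\in\{2g_1,p\Gamma\}$ and $|s|\le e^g$,*

$$|O^s(x,y)|\le e^{Cg}\,e^{-c|x-y|/(g\Theta)}.$$

We consider two kinds of spectral parameter:

- For $e^{-g-1}\le|z|\le2\theta$, set $g'=\lfloor\ln(1/|z|)\rfloor$.
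- For $|\mathrm{Re}\,z|\ge\theta$ and $|z|\le0.8$, set $g'=\Theta$.

In both cases assume $\mathrm{Im}\,z\ge e^{-3g'}$. We first show that every stretch of $Cg'^2\Theta$ sites contains a *barrier*, meaning an interval with $\tau(z)\le e^{-10g'}$. It suffices to find $\|\mathsf T\|\ge e^{Bg'}$ for a large constant $B$.

### A. Small $z$

With probability at least $c$, a block of $g'^2$ sites contains a run over which $V$ moves by $(B+1)g'$ without retreating by more than $g'/4$. This follows from Donsker's theorem at zero drift, and from the law of large numbers otherwise. Except with probability $e^{-c\Theta}$, every $\Theta$ consecutive blocks contain such a run, for every $g'$.

Suppose $V$ rises along the run, and start on the $a$ axis. If it falls, exchange the axes. Induction along the run gives

$$|b_x/a_x|\le C|z|\sum_{y\le x}e^{-2(V_x-V_y)}\ll1. \tag{S5}$$

Each step therefore multiplies $|a|$ by $e^{v_x}(1-O(|z|))$, and the run is a barrier.

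### B. Larger $z$

We use the method of Ref. [15]. Let $z$ be real, and let $SL_2(\mathbb R)$ act unitarily by $\mathsf U$ on $L^2$ of the projective line. Then $\|\mathsf T\|^{-1}\le\langle1,\mathsf U(\mathsf T)1\rangle$.

In the coordinate $\ln|b/a|$, the matrix $D(v)$ acts by translation. The average $Q_x=\overline{\mathsf U(D(v_x))}$ is thus a Fourier multiplier of modulus at most $1-c\min(k^2,1)$.

Suppose $\|Q_{x+1}\mathsf U(\mathrm{Rot})Q_xf\|\ge1-\epsilon$ for a unit vector $f$. Then both $Q_xf$ and its rotation have Fourier weight at most $C\epsilon/k_0^2$ outside $|k|\le k_0$. Their weight in the region $|\ln|b/a||\le\Theta+2$ is consequently at most $C(k_0\Theta+\epsilon/k_0^2)$.

For suitable $k_0=c/\Theta$ and $\epsilon=c'/\Theta^2$, both vectors then have weight at least $0.8$ within angle $\theta/e^2$ of the axes. This is impossible, because the rotation angle is at least $\theta$ away from every multiple of $\pi/2$. Hence, over $\ell$ sites,

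$$\overline{\|\mathsf T\|^{-1}}\le Ce^{-c\ell/\Theta^2}.$$

Take $\ell=C\Theta^3$. Markov's inequality gives barriers in every stretch, simultaneously for a net of real $z$ with spacing $\theta^3/N$. Since $1/\tau$ is the modulus of a real-rooted polynomial, moving from the net to complex $z$ raises $\tau$ by at most a factor $e$.

### C. Proof of Lemma 2

Chaining $n$ separated barriers with (8) gives $\tau\le e^{3g'-ng'}$. By (7),

$$|G(x,y;z)|\le e^{Cg}e^{-c|x-y|/(g\Theta)}. \tag{S6}$$

If $z$ is at distance $\Delta$ from the spectrum and $\mathrm{Im}\,z\ge0$, then (7) also gives $|G(x,y;z)|\le e\,|G(x,y;z+i\Delta/N)|$.

Thus (S6) holds on a circle of radius between $e^{-g}/2$ and $e^{-g}$ about the origin, chosen in a spectral gap. By Lemma 1, it also holds on circles of radius $c\theta\lambda_k$ about the remaining species-$0$ eigenvalues. Now write

$$O^s=\cos sE+\frac{\sin sE}{\sin E}\,\frac{O-O^T}2,\qquad\cos E=1-2H^2.$$

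Both functions of $H$ are bounded by $C(1+|s|)$ on the first circle and at the remaining eigenvalues. Contour integration bounds the species-$0$ part of $O^s$, and duality bounds the rest. ∎

## III. SLOW MODES

Let $f$ solve $Hf=i\omega f$ with the left boundary condition. Put $\Phi_x^2=\sum_{y\le x}|f_y|^2$, and define the weight

$$w_\omega(x,y)=e^{-|\ln\Phi_x-\ln\Phi_y|}.$$

It obeys $w(x,y)w(y,z)\le w(x,z)$ and $w(x,x+1)\ge c\theta$.

Let $K_\omega=\omega G(i\omega)$. Column $y$ of $K_\omega$ has norm at most one and is proportional to $f$ on the sites $x\le y$. It follows that $|K_\omega(x,y)|\le|f_x|/\Phi_y$ there, and hence

$$|K_\omega(x,x)K_\omega(y,y)|\,w_\omega(x,y)\le|K_\omega(x,y)|\le w_\omega(x,y). \tag{S7}$$

If $\mathrm{Im}\,K_\omega\ge\beta$ as a matrix on the pair $\{x,y\}$, then (7) gives

$$\beta^2\,\tau(x,y;i\omega)/\omega\le|K_\omega(x,y)|\le\tau(x,y;i\omega)/\omega. \tag{S8}$$

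Note that $\tau(x,y;i\omega)$ decreases with $\omega$.

### A. Counting

**Lemma 3.** *The following hold outside an event of probability $e^{-c\Theta}$.*

*(a) If $\delta_0=0$, then for $g\in\{g_1/3,g_2\}$,*

$$w_{e^{-g}}(x,y)\ge e^{-Cg-C|x-y|\Theta/g}.$$

*Moreover, $H$ has at most $M=Cp^{32}$ eigenvalues in $[-N\Omega_1,N\Omega_1]$.*

*(b) If $\delta_0\neq0$, species $0$ has at most one mode with $\lambda\le N\Omega_1$. If present, this mode has $\lambda\le e^{-cN}$. Up to an error $e^{-cN}$, its two Majoranas are supported in the first and last quarters of the window.*

*Proof.* (a) By Bernstein's inequality, $V$ varies by at most $g/10$ on every block of $g^2/\Theta$ sites. Each rotation, conjugated by the accumulated $D$, is then $1+O(e^{-4g/5})$. So $\|\mathsf T\|\le2e^{g/10}$ per block, which gives the bound on $w$.

For the count, let

$$d(\omega)=\big|\det(H-i\omega)\big|\Big/\prod_x|t_x|=1/|G(1,N;i\omega)|.$$

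Then $\omega\le d(\omega)\le C/w_\omega(1,N)$. In the ratio $d(e^{-g_1/3})/d(N\Omega_1)$, each eigenvalue being counted contributes at least $e^{g_1/2}$, and every other contributes at least one. Their number is therefore at most $C(1+N\Theta/g_1^2)$.

(b) In the direction of its drift, $V$ advances by at least $c(y-x)-\Theta$ over every interval $[x,y]$. By (S5), a solution started on the expanding axis stays near that axis for $|z|\le N\Omega_1$.

If the expanding axis is the $a$ axis, there is no such mode. Otherwise, the solution started on the $a$ axis has the smaller polar angle of the two, and this angle increases with $E$. It can therefore end on the $b$ axis for only one $E$. In this case $H$ annihilates the vectors $e^{V_x}$ and $(-1)^xe^{V_N-V_x}$ up to $e^{-cN}$, so they span the mode up to such an error. ∎

### B. Weighted bounds

Fix a critical species and a scale $1/t_*\le\omega\le\Omega_1$. The matrix norm

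$$|A|_\omega=N\max_{x,y}|A(x,y)|/w_\omega(x,y)$$

is submultiplicative. Let $\Pi_{<\omega}$ project onto the modes of this species with $\lambda<\omega$. Let $\Pi_k^\pm$ be the eigenprojectors of $O$ for mode $k$. Put $\kappa_1=e^{CM\Theta}$.

**Lemma 4.** *For all integers $s$,*

$$|O^s\Pi_{<\omega}|_\omega\le\kappa_1(1+\kappa_1\omega|s|)^M.$$

*Also, $|\Pi_k^\pm|_\omega\le\kappa_1$ if $\lambda_k=\omega$, and $|\Pi_k^\pm|_\omega\le\kappa_1\omega^{-4}$ if $\omega<\lambda_k\le\Omega_1$.*

*Proof.* Let $|z|\le2\omega$, at distance at least $c\theta\omega$ from the spectrum. Compare (7) at $z$ and at $i\omega$, root by root. By interlacing, the numerator has at most $M+4$ roots in $[-N\omega,N\omega]$. Each numerator or denominator root in this interval changes the ratio by at most $C/\theta$. Each other root changes it by at most $1+C/N$. Hence

$$|G(x,y;z)|\le(C/\theta)^{2M+4}\,|G(x,y;i\omega)|.$$

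Lemma 1 provides contours of this kind around the relevant eigenvalues. With (S7), they bound $\Pi$ and $H\Pi/\omega$ by $\kappa_1$, where $\Pi$ is $\Pi_{<\omega}$ or the projector onto a mode of rate $\omega$.

Since $|R_1|_\omega\le CN/\theta$, Eq. (6) gives $|(O-1)\Pi|_\omega\le\kappa_1\omega$ after enlarging $C$. The formula

$$\Pi^\pm_k=\pm\frac{(O-e^{\mp iE_k})\,\Pi}{2i\sin E_k}$$

then bounds $\Pi_k^\pm$.

For $\lambda_k>\omega$, run the contour argument at the scale $\lambda_k$. Then use $|K_{\lambda_k}(x,y)|\le4\omega^{-4}w_\omega(x,y)$, which follows from (S7) and (S8) with $\beta=\omega^2/2$.

Finally, apply Newton interpolation at the eigenvalues $z_i$ of $O$ on the range of $\Pi_{<\omega}$. For $s\geq0$,

$$O^s\Pi_{<\omega}=\sum_{j<M}c_j\prod_{i\le j}(O-z_i)\,\Pi_{<\omega},\qquad|c_j|\le s^j/j!.$$

Each factor $(O-z_i)\Pi_{<\omega}$ has norm at most $C\kappa_1\omega$. Negative $s$ follows by transposition. ∎

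### C. The tunneling gain

**Lemma 5.** *Suppose all modes in $\Pi=\Pi_{<\omega}$ have $\lambda\le\omega'\le\omega$. There are distinct sites $x_1,\dots,x_m$ such that*

$$\Pi e_x=\sum_ic_{xi}\,\Pi e_{x_i},\qquad|c_{xi}|\le\kappa_1^{CM}w_\omega(x,x_i),$$

*and, for $i\ne j$,*

$$w_\omega(x_i,x_j)\le(2NM)^4\,\frac{\omega'}{\omega}\,w_{\omega'}(x_i,x_j).$$

*Proof.* Write $\Pi=\Psi\Psi^T$, where $\Psi$ has orthonormal columns. Choose the set of rows $\mathcal X=\{x_i\}$ to maximize $|\det\Psi_{\mathcal X}|$, as in Ref. [16].

By Cramer's rule, the matrix $(c_{xi})=\Psi\Psi_{\mathcal X}^{-1}$ has entries at most one in modulus. Together with $\Psi^T\Psi=1$, this gives $\Pi_{\mathcal{XX}}\ge1/(NM)$.

By Cayley–Hamilton, $\Pi_{\mathcal{XX}}^{-1}$ is a polynomial in $\Pi_{\mathcal{XX}}$ of degree less than $M$, with coefficients at most $(2NM)^M$. Since $(c_{xi})=\Pi_{\cdot\mathcal X}\Pi_{\mathcal{XX}}^{-1}$, Lemma 4 gives the first claim.

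For every $\varpi\ge\omega'$ we have $\mathrm{Im}\,K_\varpi=\varpi^2/(H^2+\varpi^2)\ge\Pi/2$. Thus (S8) holds on $\{x_i,x_j\}$ at both scales, with $\beta=1/(2NM)$. By (S7) and the monotonicity of $\tau$,

$$w_\omega\le\frac{\tau(i\omega)}{\beta^2\omega}\le\frac{\tau(i\omega')}{\beta^2\omega}\le\beta^{-4}\,\frac{\omega'}\omega\,w_{\omega'}.\qquad∎$$

## IV. THE INTERACTING RG

Write $A(s)=F_0^{-s}AF_0^s$. The terms within each half-period of (1) commute, so

$$F_U=e^{UX_1}F_0e^{UX_2}=F_0e^P.$$

Here $X_1$ and $X_2$ are the two quartic sums, and $P=\sum_qU^qP_q$ is the Baker–Campbell–Hausdorff (BCH) series of $UX_1(1)$ and $UX_2$. We truncate all series after order $p$. Every order-$q$ coefficient below has degree at most $4q$ in the Majoranas.

### A. One step

We combine an order-by-order normal form [7] with a time filter [17]. For a cutoff $\delta$, let $\chi$ be the probability distribution on $\mathbb Z$ given by

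$$\chi(s)\propto\Big[\frac{\sin(\delta s/2N^2)}{\delta s/2N^2}\Big]^{2N^2}.$$

Its Fourier transform vanishes for $\delta\le|\nu|\le\pi$. For $m\le N^2$, its moments obey

$$\sum_s\chi(s)|s|^m\le CN^2(2N^2/\delta)^m. \tag{S9}$$

Define

$$\mathcal AP=\sum_s\chi(s)P(s),\qquad\mathcal KP=\sum_s\chi(s)\sum_{s'=0}^{s-1}P(s'),$$

where the inner sum means $-\sum_{s'=s}^{-1}$ for $s<0$. Then $\mathcal KP-(\mathcal KP)(1)=P-\mathcal AP$.

A *step* consists of the following operation for $q=1,\dots,p$ in turn. Conjugate by $e^S$ with $S=-U^q\mathcal KP_q$:

$$e^{-S}F_0e^Pe^S=F_0\,e^{Y-S}e^Pe^S,\qquad Y=U^q(\mathcal AP_q-P_q).$$

Then redefine $P$ by the BCH series. This leaves lower orders unchanged and replaces $P_q$ by $\mathcal AP_q$.

**Lemma 6.** *Take a norm with $\|[A,B]\|\le2\|A\|\|B\|$, in which $\|\mathcal A\|\le\kappa$ and $\|\mathcal K\|\le\kappa/\omega$, with $\omega\le1\le\kappa$. Suppose $\|P_q\|\le\omega\Lambda^q$ for all $q$ before a step. Then the same bound holds afterwards with $\Lambda'=(C\kappa)^p\Lambda$. The coefficient of the order-$q$ generator has norm at most $\Lambda'^q$.*

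*Proof.* In one operation, the coefficients of $S$ and $Y$ have norms at most $\kappa\Lambda^q$ and $2\kappa\omega\Lambda^q$. In Dynkin's form of the BCH series, the terms with $d$ letters have total absolute coefficient at most $C^d$. The terms made of $S$ alone cancel, so each surviving term contains $P$ or $Y$ and carries a factor $\omega$. One operation therefore multiplies $\Lambda$ by at most $C\kappa$. ∎

A *step at scale $\omega$* uses $\delta=\theta\omega$. Expand $P_q$ in products of mode operators. A product with net charges $\sigma_k\in\{0,\pm1\}$ has frequency $\sum_k\sigma_kE_k$. By Lemma 1, after the step $P$ commutes with every $n_k$ having $\lambda_k\ge\omega$. We call these modes *eliminated* and the others *active*.

We perform steps at $\Omega_1$, then at $\Omega_2$, and then at each $\lambda_k\in[1/t_*,\Omega_2)$ in decreasing order. There are at most $2M+2$ steps.

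After the first step, any product with an odd number of active $\pi$ operators has been removed, since its frequency is near $\pi$. So $P$ is even in the active operators of each species separately. Later steps preserve all these commutation properties.

### B. Locality

Take $g$ as in Lemma 2, and put $T=e^g$ and $\ell=Cg\Theta$. Every $P_q$ and every generator is a combination of iterated commutators of letters $X_i(s)$. Give such a commutator the cost $\prod_j(1+|s_j|/T)^N$, and define a norm as the infimum of the total cost.

By (S9), if $\delta\ge\omega$ and $\omega T\ge N^4$, then Lemma 6 applies in this norm with $\kappa=N^C$. We can start with $\Lambda=C/\omega$.

For an operator expanded in Majorana monomials $\gamma_X$, define

$$\|A\|_{\rm loc}=\sum_X|c_X|\,e^{\mathrm{diam}X/\ell}.$$

Disjoint even monomials commute, so this norm also obeys the commutator bound. Moreover,

$$\|X_i(s)\|_{\rm loc}\le e^{Cg}(1+|s|/T)^N.$$

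This follows from Lemma 2 for $|s|\le T$, and from the finite size of the window otherwise.

We apply these bounds twice, with $\omega$ equal to the smallest cutoff used. The coefficients of $P$ and of the generators satisfy

$$\|\text{order }q\|_{\rm loc}\le e^{Cg_1q},\quad\ell=Cg_1\Theta,\qquad\text{in the first step}, \tag{S10}$$

$$\|\text{order }q\|_{\rm loc}\le e^{Cp\Gamma q},\quad\ell=Cp\Gamma\Theta,\qquad\text{in all steps}. \tag{S11}$$

In (S11), the total loss from Lemma 6 is $N^{CpM}$ per order, which is much smaller than $e^{p\Gamma}$.

### C. Flow of the slow couplings

A noncritical species has at most one active mode after the first step. Since $P$ is even in that species, it commutes with this mode's occupation, and we count the mode as eliminated.

Fix the values of all eliminated occupations. For each critical species, let $\Pi$ be its active projector. Write an operator as a sum of products of bilinears

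$$\gamma(\Pi e_x)\,\gamma(\Pi e_y),$$

with both factors of the same species and at most $2q$ bilinears at order $q$. Charge each bilinear $1/w_\omega(x,y)$, using the weight of its species. Let $\|\cdot\|_\omega$ be the infimum of the total cost. This norm is submultiplicative and dominates the operator norm.

We show by induction that, at the start of the step at scale $\omega\le\Omega_2$,

$$P_q=\text{constant}+P_q^{\rm act},\qquad\|P^{\rm act}_q\|_\omega\le\omega\Lambda^q. \tag{S12}$$

The constants are functions of the eliminated occupations. They commute with all later generators and are annihilated by $\mathcal K$, so they never change again.

*Initial condition.* Split each $\gamma_x$ in (S10) into its eliminated part and its active part of each species. Replace the eliminated factors by their expectation value, which has modulus at most one. Keep the terms that are even in each species. These operations reproduce $P_q$ at the fixed occupations.

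Pair the active factors within each species. By Lemma 3(a), a monomial of diameter $d$ costs at most $\exp(Cqg_2+Cqd\,\Theta/g_2)$. Since $g_2=p^8g_1\gg p\Theta^2g_1$, the dependence on $d$ is absorbed by the weight $e^{d/\ell}$ in (S10). So (S12) holds at $\omega=\Omega_2$ with $\ln\Lambda\le Cg_2$.

*The step.* Free evolution acts on each factor by

$$\gamma(\Pi e_x)\mapsto\sum_y(O^s\Pi)(y,x)\,\gamma(\Pi e_y).$$

By the triangle inequality for $w$, this raises the norm by at most $|O^s\Pi|_\omega^{4p}$. Lemma 4 and (S9) therefore allow us to apply Lemma 6 with

$$\ln\kappa\le CpM^2\Theta.$$

At the single scale $\Omega_2$ there is an additional term $Cpg_2$, from the factors $\omega^{-4}$ in Lemma 4.

*Removing the eliminated modes.* Fix the newly conserved occupations, and evaluate those modes by Wick's theorem. Each contraction is an entry of a sum of projectors $2\Pi_k^\pm$. Each anticommutator needed to reorder the remaining factors is an entry of $2\Pi_{<\omega}$. Lemma 4 bounds both in terms of $w_\omega(x,y)$.

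Bilinears and contractions link up into closed loops, which are scalars, and into open chains. We pair the two ends of each open chain, and the triangle inequality bounds the cost of this pair. There are at most $(Cp)^{Cq}$ terms.

The result is a sum of products of bilinears in the new active modes, still measured with $w_\omega$. The cost in $\ln\Lambda$ is at most $CM\Theta$, plus $Cg_2$ at the scale $\Omega_2$.

*Rescaling.* Let $\omega'$ be the next scale, or $1/t_*$ after the last step. For the new active projector $\Pi$, Lemma 5 gives

$$\gamma(\Pi e_x)\gamma(\Pi e_y)=\Pi(x,y)+\tfrac12\sum_{i\ne j}c_{xi}c_{yj}\,\big[\gamma(\Pi e_{x_i}),\gamma(\Pi e_{x_j})\big].$$

The terms with $i=j$ are absent by antisymmetry. By Lemma 5 and the triangle inequality, the sum has $\|\cdot\|_{\omega'}$ norm at most

$$\kappa_1^{CM}\,\frac{\omega'}{\omega}\,\frac1{w_\omega(x,y)}.$$

Expand each product of bilinears in this way. The constant part defines $Z_\omega$, and its order-$q$ coefficient is at most $\omega\Lambda^q$. Every other term contains at least one factor $\omega'/\omega$. This restores (S12) at $\omega'$, at a cost $CM^2\Theta$ in $\ln\Lambda$.

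*Summation.* Adding the costs of all steps gives

$$\ln\Lambda\le Cp^2g_2+Cp^2M^3\Theta\le C\Gamma/p+Cp^{101}\le C\Gamma/p.$$

Let $W$ be the ordered product of all the factors $e^S$, and let $P_*$ be the final active part. The bounds (4) follow.

As functions of complex $U$, the operators $W^{-1}F_UW$ and $F_0e^P$ are analytic and bounded for $|U|\le1/(\Lambda p^{40})$. They agree to order $p$, so Cauchy's estimate gives (3). For real $U$, both $P$ and the generators are anti-Hermitian.

## V. PROOF OF THE THEOREM

The exceptional events above have total probability below $e^{-p/2}$.

First consider the edge mode of a noncritical species, with Majoranas $\gamma_{\rm L}$ and $\gamma_{\rm R}$. Write $P=P'+i\gamma_{\rm L}\gamma_{\rm R}P''$, where $P'$ and $P''$ do not involve this mode. Then $\|P''\|=\frac14\|\{[P,\gamma_{\rm L}],\gamma_{\rm R}\}\|$. By Lemma 3(b), only terms of diameter at least $N/2$ contribute, up to negligible errors. By (S11), these have total norm at most

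$$e^{Cp^2\Gamma-cN/(p\Gamma\Theta)}\le e^{-cp^3\Gamma}.$$

So $P$ commutes with such edge modes up to this error.

Let $B=\langle A\rangle^\pm_{t,0}$, computed in the window. Expand $A$ into at most $N^p$ products $A_\sigma$ of mode operators, each of norm at most $2^p$ and with a definite frequency $\nu$. Then

$$B=\sum_\sigma\frac{1-r}{1\mp re^{i\nu}}\,A_\sigma.$$

Let $\lambda_\sigma$ be the larger of $1/t_*$ and the greatest rate of a mode with nonzero net charge in $A_\sigma$. Apart from the edge-mode error, $A_\sigma$ commutes with every $Z_\omega$ having $\omega>\lambda_\sigma$. Hence (4) gives

$$\|[P,A_\sigma]\|\le|U|^{1-C/p}\lambda_\sigma.$$

On the other hand, $|1\mp re^{i\nu}|\ge c\theta\lambda_\sigma$. This follows from Lemma 1 when $\lambda_\sigma>1/t_*$, and from $t\le t_*$ otherwise. The factors $N^p$ and $\theta^{-1}$ can be absorbed into $|U|^{-C/p}$, so

$$\|[P,B(1)]\|\le(1-r)\,|U|^{1-C/p}. \tag{S13}$$

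We now pass to the full chain. Weight each monomial by $e^{d/\ell}$, where $d$ is its greatest distance from $x_0$ and $\ell=Cp\Gamma\Theta$. By Lemma 2 and (S11), the order-$p$ Taylor polynomial of $WBW^\dagger$ has weighted norm at most $e^{Cp^2\Gamma}$. Its part reaching beyond distance $N/4$ therefore has norm at most $e^{-cp^3\Gamma}$. The Taylor remainder is $O(|U|^{p-C})$.

On the rest of the operator, one period of the full evolution $\mathcal F(\cdot)=F_U^\dagger\cdot F_U$ acts exactly as one period in the window. Using (3), (S13) and $B\mp rB(1)=(1-r)A$, we find

$$(1\mp r\mathcal F)(WBW^\dagger)=(1-r)\,WAW^\dagger+\mathcal E,$$

$$\|\mathcal E\|\le(1-r)|U|^{1-C/p}+O(|U|^{p-C}).$$

The inverse of $1\mp r\mathcal F$ has norm at most $1/(1-r)\le2t_*$. Therefore

$$\|B-\langle A\rangle^\pm_{t,U}\|\le4\|W-1\|+\frac{\|\mathcal E\|}{1-r}\le|U|^{1-C/p}.$$

The same argument with $W=1$ and $P=0$ shows that $B$ equals the free average on the full chain, up to a negligible error. This proves (2). ∎

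## VI. THE EDGE SPIN

It remains to prove (5) at $U=0$, where $\mathcal C^+_0=(1-r)[(1-rO)^{-1}]_{11}$ on the full chain. Geronimus' theorem [13] states that

$$\Big[\frac{1+rO}{1-rO}\Big]_{11}=\frac{1+rf_1}{1-rf_1},\qquad f_x=\frac{\alpha_x+rf_{x+1}}{1+\alpha_xrf_{x+1}},$$

with $\alpha_x=-\tanh v_x$ and $f_{2L}=-1$.

Put $\epsilon=(1-r)/(1+r)$ and $\varrho_x=\epsilon(1+rf_x)/(1-rf_x)\in[\epsilon^2,1]$. Then

$$\mathcal C^+_0=\frac{1-r}2+\frac{1+r}2\,\varrho_1,\qquad\varrho_x=\frac{e^{-2v_x}\varrho_{x+1}+\epsilon^2}{1+e^{-2v_x}\varrho_{x+1}}.$$

Iterating gives, for every $x$,

$$\Big[\sum_{y<x}e^{2V_y}+\epsilon^{-2}e^{2V_x}\Big]^{-1}\le\varrho_1\le e^{-2V_x}+\epsilon^2\sum_{y<x}e^{-2V_y}.$$

Let $\delta_0=0$ and $b=\ln(1/\epsilon)\simeq\ln2t$. We use the standard gambler's-ruin estimates for a centered walk with exponential tails. The exit times below exceed $b^{5/2}<L$ only with probability $e^{-c\sqrt b}$.

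For the upper bound, let $x$ be the position of the maximum of $V$ before it first falls below $-b/2$. This maximum is at most $j$ with probability at most $C(j+1)/b$. Hence $\overline{\varrho_1}\le C/b$.

For the lower bound, consider the event that $V$ falls below $-b$ before exceeding a fixed large constant, and let $x$ be that time. The event has probability at least $c/b$. Before exiting, the walk visits $[-j-1,-j]$ at most $C(|j|+1)$ times on average. From there, it exits at the bottom with probability at most $C(|j|+1)/b$.

The conditional mean of the bracket in the lower bound is therefore bounded. Jensen's inequality gives $\overline{\varrho_1}\ge c/b$.

Duality gives the same bounds for $\mathcal C^-_0$ when $\delta_\pi=0$. Combining them with the theorem proves (5). ∎
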